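# The semiclassical limit at a rough barrier top, for arbitrary initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the maximum of $V=-|x|^{1+\theta}$, $0\le\theta<1$, a classical particle may wait for any length of time and then leave in any direction. Athanassoulis and Paul computed the semiclassical limit for a family of one-dimensional mixed states concentrating logarithmically at the maximum. We compute it for all initial data, pure or mixed, in every dimension. A sharp dwell-time estimate, valid for general rough repulsive potentials, shows that waiting never occurs. The exit direction is given by an explicit quantum scattering problem. It obeys a classical rule above the length $\varepsilon^{2/(3+\theta)}$, and we prove that this rule fails at that length.

## 1. Introduction

Throughout,
$$0\le\theta<1,\qquad \alpha=1+\theta,\qquad \beta=\alpha/2,\qquad \ell=\varepsilon^{1/(1+\beta)}=\varepsilon^{2/(3+\theta)},\qquad 0<\varepsilon\le1 .$$
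Put $p=-i\varepsilon\nabla$, $H_\varepsilon=p^2/2+V$, $u(t)=e^{-itH_\varepsilon/\varepsilon}u$ and $\hat x=x/|x|$.

States $u\in L^2(\mathbb R^n)$ may take values in an auxiliary Hilbert space on which all operators act trivially. This includes every density matrix $\sum\lambda_j|u_j\rangle\langle u_j|$, represented by $u=(\sqrt{\lambda_j}u_j)_j$.

The Wigner function is defined by $\int a\,W_\varepsilon[u]=\langle u,\mathrm{Op}(a)u\rangle$, with Weyl quantization. Our momentum $\xi$ is $2\pi k$ in [4]. We write $u^\varepsilon\rightsquigarrow\mu$ if $W_\varepsilon[u^\varepsilon]\rightharpoonup\mu$ in $\mathcal S'$ and $\|u^\varepsilon\|^2\to\mu(\mathbb R^{2n})<\infty$. For bounded families, convergence in $\mathcal S'$ is equivalent to the weak-$*$ convergence in $\mathcal A'$ used in [4, 15].

### 1.1. Known results

Lions and Paul [15] proved that Wigner measures solve the Liouville equation when $V\in C^1$. They also showed that for $V=-|x|^{1+\theta}$ the initial measure does not determine the later ones. Results for rougher potentials assume averaged data [2, 10], or trajectories that avoid the degenerate points [9, 12].

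For data that reach the barrier top, the following was known.

- Athanassoulis and Paul [4, Theorem 2.1] treat $n=1$, $0<\theta<1$, short times, and mixed states with a compactly supported $H^2$ profile $w$ concentrating at a logarithmic rate. The limit splits into two Dirac masses with weights $\int_{\pm x>0}w$.
- In [5] they treat a ridge in the plane and allow $\theta=0$, again at logarithmic rates. They predict that faster concentration requires an auxiliary quantum problem.
- Chabu [7] computes the splitting of particular wave packets of width $\sqrt\varepsilon$ for $V=-|x|$ on the line. For conical potentials he rules out mass remaining on the singular set when the smooth part of the force dominates the conical part. That condition fails at a barrier top.
- Eyink and Drivas [8] study the splitting by WKB arguments and numerics.
- Athanassoulis, Katsaounis and Kyza [3, Theorem 1.3 of the arXiv version] state that, for $\theta>0$, classical transport of the initial Wigner function always gives the correct limit. Corollary 5(d) below is a counterexample.

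Scattering theory for $-\Delta-|x|^\alpha$ at fixed $\varepsilon$ is due to Bony, Carles, Häfner and Michel [6] and to Itakura [14]. Their resolvent bounds are locally uniform in the energy. The semiclassical problem involves unbounded rescaled energies.

### 1.2. New results

Write $x=(y,y')\in\mathbb R^d\times\mathbb R^{n-d}$ with $1\le d\le n$. Call $V$ **repulsive** if it is locally Lipschitz, is $C^1$ on $\{y\ne0\}$, satisfies $|\nabla V|\le C\langle x\rangle$, and if $b=-|y|^{-\alpha}\,y\cdot\nabla_yV$ satisfies, for some $\eta\in(0,1]$,
$$0<c\le b\le C,\qquad |b(e^sy,y')-b(y,y')|\le C|s|^\eta. \tag{1}$$
If $\theta>0$, then (1) holds with $\eta=\theta$ whenever $\nabla_yV$ is $\theta$-Hölder and $y\cdot\nabla_yV\le-c|y|^{1+\theta}$. The model is $V_0=-|x|^\alpha$.

**Theorem 1 (no waiting).**

(a) *If $V$ is repulsive, then for all $u$, $\varepsilon$ and $r>0$,*
$$\int_{\mathbb R}\|1_{|y|\le r}\,u(t)\|^2dt\le C(r+\ell)^{(1-\theta)/2}\|u\|^2 .$$
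*For $V_0$ this is sharp, up to the constant, for every $r\ge\ell$.*

(b) *Let $V$ be bounded and satisfy the hypotheses only near a point of $\{y=0\}$. Then that point has a neighbourhood $O$ such that*
$$\int_0^T\|1_{O\cap\{|y|\le r\}}u(t)\|^2dt\le C_T(r+\ell)^{(1-\theta)/2}\big(\|u\|^2+\|pu\|^2\big).$$

Call a repulsive $V$ **central** if $d=n$, $V(0)=0$, and $V$ is radial when $n\ge2$. No symmetry is required when $n=1$. For central $V$ put
$$\tau(x)=\int_0^{|x|}\frac{ds}{\sqrt{-2V(s\hat x)}},\qquad \Lambda=\{(x,-\sqrt{-2V(x)}\,\hat x)\}\cup\{0\},\qquad K_s=\Lambda\cap\{\tau\le s\}.$$
Thus $K_s$ consists of the points that reach the origin of phase space by time $s$. The classical flow $\Phi_t$ is well defined off $K_t$ (Section 3). Let $Z(t,\omega)$ be the zero-energy trajectory leaving the origin at time $0$ in direction $\omega\in S^{n-1}$. For $V_0$ its position is $((1-\theta)t/\sqrt2)^{2/(1-\theta)}\omega$.

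**Theorem 2 (selection rule).** *Let $V$ be central.*

(a) *For every $u$, the law of $\hat x$ under $|u(t,x)|^2dx$ converges weakly, as $t\to+\infty$, to a measure $\nu_\varepsilon[u]$ on $S^{n-1}$.*

(b) *Let $u^\varepsilon\rightsquigarrow\mu_0$. For $s\ge0$ choose $u_s^\varepsilon\rightsquigarrow1_{K_s}\mu_0$ with $u^\varepsilon-u^\varepsilon_s\rightsquigarrow1_{K_s^c}\mu_0$, as is always possible. Then $u^\varepsilon(t)$ has a Wigner measure $\mu_t$ for every $t\geq 0$ if and only if $\nu_\varepsilon[u_s^\varepsilon]$ converges for every $s$. In that case*
$$\mu_t=(\Phi_t)_*(1_{K_t^c}\mu_0)+\int_{[0,t]\times S^{n-1}}\delta_{Z(t-s,\omega)}\,dm(s,\omega),\qquad m([0,s]\times\cdot\,)=\lim_{\varepsilon\to0}\nu_\varepsilon[u^\varepsilon_s]. \tag{2}$$

(c) *In particular, if $u^\varepsilon\rightsquigarrow\delta_0$, then for every $t\ge0$, without extracting a subsequence,*
$$W_\varepsilon[u^\varepsilon(t)]-\int\delta_{Z(t,\omega)}\,d\nu_\varepsilon[u^\varepsilon](\omega)\rightharpoonup0. \tag{3}$$

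It remains to evaluate $\nu_\varepsilon$. Let $D_ru=r^{n/2}u(r\,\cdot)$. For the model $V_0$, write $\Lambda_0$ for $\Lambda$ and $\nu^0$ for $\nu_1$. Let $\omega_0(z)=\lim_{t\to\infty}\hat x(t)$ be the classical exit direction of $z\notin\Lambda_0$. When $n=1$,
$$\omega_0(x,\xi)=\operatorname{sgn}\big(\xi+\sqrt2\,|x|^\beta\operatorname{sgn}x\big).$$

**Theorem 3 (the two regimes).** *Let $V$ be central, with $b(x)\to\alpha$ as $x\to0$.*

(a) *Let $\ell\ll r\ll1$. Suppose $D_ru^\varepsilon\rightsquigarrow\tilde\mu$ with Planck constant $h=\varepsilon/r^{1+\beta}$, and $\tilde\mu(\Lambda_0)=0$. Then $\nu_\varepsilon[u^\varepsilon]\rightharpoonup(\omega_0)_*\tilde\mu$.*

(b) *If $D_\ell u^\varepsilon\to\psi$ in $L^2$, then $\nu_\varepsilon[u^\varepsilon]\rightharpoonup\nu^0[\psi]$.*

For $V_0$, scaling gives $\nu_\varepsilon[u]=\nu^0[D_\ell u]$ exactly, and $\nu^0$ is explicit. Put $S(r)=\sqrt2\,r^{1+\beta}/(1+\beta)$ and $k_l=l+n/2-1$. Expand
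$$\psi=r^{(1-n)/2}\sum\psi_{lj}(r)Y_{lj}(\hat x)$$
in orthonormal spherical harmonics of degree $l$. For $n=1$ these are $1/\sqrt2$ and $\omega/\sqrt2$. Let $e_l(r,E)$ be the regular solution of
$$v''+\big(2(r^\alpha+E)-(k_l^2-\tfrac14)r^{-2}\big)v=0,$$
where regular means that $r^{(1-n)/2}vY_{lj}\in H^2_{\rm loc}(\mathbb R^n)$. Normalize it so that, as $r\to\infty$,
$$e_l=\sqrt{\tau'}\,\big(e^{-i(S+E\tau)}+s_l(E)\,e^{i(S+E\tau)}+o(1)\big).$$

**Theorem 4 (the quantum rule).** *Let $V=V_0$.*

(a) *We have $d\nu^0[\psi]=\big(\int_{\mathbb R}|\mathcal F\psi(E,\omega)|^2dE\big)d\omega$, where $\mathcal F$ is the unitary map*
$$\mathcal F\psi(E,\omega)=\frac1{\sqrt{2\pi}}\sum_{l,j}Y_{lj}(\omega)\int_0^\infty e_l(r,E)\psi_{lj}(r)\,dr .$$

(b) *Let $n=1$, and let $u^\varepsilon\rightsquigarrow\mu_0$ with $\mu_0$ carried by $\Lambda_0\cap\{x>0\}$. Then the transmitted mass is*
$$\nu_\varepsilon[u^\varepsilon](\{-1\})=\langle u^\varepsilon,\mathcal T(H_\varepsilon/\ell^\alpha)u^\varepsilon\rangle+o(1).$$
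*Here $\mathcal T=|s_0-s_1|^2/4$ is continuous, and $\mathcal T(0)=\sin^2\frac{\pi}{3+\theta}$.*

We now return to the setting of [4].

**Corollary 5.** *Let $V=-|x|^{1+\theta}\zeta(x)$, with $\zeta\in C_c^\infty(\mathbb R^n)$ equal to $1$ near $0$. Let $0<t<t_*$, where $t_*$ is the first time some $Z(\cdot,\omega)$ returns to $x=0$. (If $n=1$ and $\zeta\ge0$, then $t_*=\infty$.)*

(a) *For every family $u^\varepsilon\rightsquigarrow\delta_0$, formula (3) holds with $\nu^0[D_\ell u^\varepsilon]$ in place of $\nu_\varepsilon[u^\varepsilon]$.*

(b) *Let $(X,\Xi)$ have any probability density $w$, and let $r_x,r_\xi\to0$ at any rates. As in [4], let the initial Wigner function be the law of $(r_xX+\sqrt\varepsilon N,\ r_\xi\Xi+\sqrt\varepsilon N')$. Here $(N,N')$ is an independent centred Gaussian, namely the Wigner function of a coherent state. Put $r=\max(r_x,r_\xi^{1/\beta},\sqrt\varepsilon)$, and suppose that*
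$$(r_x/r,\ r_\xi/r^\beta,\ \sqrt\varepsilon/r)\to(a_1,a_2,a_3),$$
*as is always true along subsequences. Then $\mu_t=\int\delta_{Z(t,\omega)}d\nu$, where $\nu$ is the law of $\omega_0(a_1X+a_3N,\,a_2\Xi)$.*

*In particular, for $n=1$ the weights equal $\int_{\pm x>0}w$ for all $w$ if and only if*
$$r_x\gg\sqrt\varepsilon\quad\text{and}\quad r_\xi\ll r_x^{(1+\theta)/2}.$$

(c) *Let $u^\varepsilon=\varrho^{-n/2}\phi(x/\varrho)$, with $\|\phi\|=1$ and $\varepsilon\ll\varrho\ll1$. Then $\mu_t=\int\delta_{Z(t,\omega)}d\nu$, where $\nu$ is*

- *the law of $\hat x$ under $|\phi|^2$, if $\varrho\gg\ell$;*
- *$\nu^0[\phi]$, if $\varrho=\ell$;*
- *the law of $\xi/|\xi|$ under $|\widehat\phi|^2$, if $\varrho\ll\ell$.*

(d) *Let $n=1$. There is $\psi\in C_c^\infty(0,\infty)$ such that, for $u^\varepsilon=D_\ell^{-1}\psi$, the families $W_\varepsilon[u^\varepsilon(t)]$ and $(\Phi_t)_*W_\varepsilon[u^\varepsilon]$ converge to different measures.*

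Part (b) contains Theorem 2.1 of [4], with the widths used in its proof. The two exponents are interchanged in the statement printed in the preprint; with those widths the weights are $\int_{\pm\xi>0}w$.

Part (d) contradicts the statement from [3] quoted above. The argument there treats free transport as preserving the norms $\||K|^m\widehat\rho\|_{L^1}$, where $K$ is dual to the momentum. This fails for $m\ge1$.

For ridges, and for nonradial tops in dimension $n\ge2$, we prove Theorem 1 but do not compute the exit law.

### 1.3. Two preliminaries

If $|\nabla V|\le C\langle x\rangle$, then $H_\varepsilon$ is essentially self-adjoint on $C_c^\infty$ by the Faris–Lavine theorem [17, §X.5]. The standard Gronwall argument gives
$$\|xu(t)\|+\|pu(t)\|\le Ce^{C|t|}(\|u\|+\|xu\|+\|pu\|). \tag{4}$$

The dilation $D_r$ conjugates the evolution with parameters $(\varepsilon,V,t)$ to the evolution with parameters
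$$\big(\varepsilon/r^{1+\beta},\ \ V_r=r^{-\alpha}V(r\,\cdot),\ \ t/r^{1-\beta}\big). \tag{5}$$
It pushes Wigner functions forward by $(x,\xi)\mapsto(x/r,\xi/r^\beta)$. The potential $V_r$ satisfies (1) with the same constants as $V$.

## 2. Proof of Theorem 1

Let $A=-i(y\cdot\nabla_y+d/2)$, so that $e^{isA}u=e^{sd/2}u(e^sy,y')$. We show that a bounded function of $A$ increases along the evolution. This idea goes back to Putnam, Kato, Lavine and Mourre, and our function is the one used by Gérard [13]. Here we use no energy cutoff and keep track of the scale.

Take $\varepsilon=1$ until Step 4. Put $\gamma=2\beta/(1+\beta)<1$ and
$$Q(v)=\|\nabla_yv\|^2+\||y|^\beta v\|^2 .$$

**Lemma 6.** $\|\langle A\rangle^{\gamma/2}v\|^2\le CQ(v)$.

*Proof.* We have $\|v\|^2\le CQ(v)$, because $-\Delta_y+|y|^\alpha$ has positive ground state energy. For $0<s\le1$, split $v$ by a smooth cutoff at $|y|\sim\rho:=s^{-1/(1+\beta)}$. Using $|e^{isa}-1|\le\min(s|a|,2)$, we get
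$$\|(e^{isA}-1)v\|\le s\|1_{|y|\le2\rho}|y|\nabla_yv\|+Cs\|v\|+2\|1_{|y|\ge\rho}v\|.$$
Square this and integrate against $s^{-1-\gamma}ds$ on $(0,1)$. Since $(1+\beta)(2-\gamma)=2$ and $(1+\beta)\gamma=2\beta$, Fubini's theorem bounds the result by $CQ(v)$. Finally,
$$\langle a\rangle^\gamma\le C+C\int_0^1|e^{isa}-1|^2s^{-1-\gamma}ds.\qquad\blacksquare$$

**Lemma 7.** *If $g$ is bounded and $|g^{(j)}(a)|\le M\langle a\rangle^{\eta/2-j}$ for $j=0,1,2$, then $\|[b,g(A/L)]\|\le CML^{-\eta}$.*

*Proof.* By (1), $\|[b,e^{isA}]\|\le C|s|^\eta$. A dyadic partition gives $g=\sum_{j\ge0}g_j(2^{-j}\cdot)$, with $g_j$ supported in $[-2,2]$ and $\|g_j\|_{C^2}\le CM2^{j\eta/2}$. Also $\int|\widehat g_j(s)||s|^\eta ds\le C\|g_j\|_{H^2}$. By Fourier inversion, the $j$-th commutator has norm at most $CM2^{j\eta/2}(2^jL)^{-\eta}$. Sum over $j$. ∎

**Step 1: the monotone quantity.** Set
$$\sigma=\tfrac12+\tfrac\eta8,\qquad f(a)=\int_0^a\langle s\rangle^{-2\sigma}ds,\qquad \kappa(\mu)=\frac{\sin\pi\sigma}{\pi}\int_1^\mu(s^2-1)^{-\sigma}ds.$$
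Both $f$ and $\kappa$ are bounded. For $|\operatorname{Im}a|<1$,
$$f(a)=\int_1^\infty\frac{2a}{a^2+\mu^2}\,\kappa(\mu)\,d\mu.$$
To check this, differentiate in $a$, integrate by parts in $\mu$, and use $\frac{\sin\pi\sigma}\pi\int_0^\infty\frac{s^{-\sigma}ds}{1+a^2+s}=(1+a^2)^{-\sigma}$.

Let $R_\lambda=(A+i\lambda)^{-1}$ and $L\ge2$. Then, as a strong symmetric limit,
$$f(A/L)=\int_{|\lambda|\ge L}\kappa(|\lambda|/L)R_\lambda\,d\lambda. \tag{6}$$

Let $\Sigma=\{u\in H^1:xu\in L^2\}$, and let $\mathfrak h$ be the form of $H_1$, which is bounded on $\Sigma$. The group $e^{isA}$ is strongly continuous on $\Sigma$ with norm at most $e^{|s|}$. So for $|\lambda|>1$, $R_\lambda$ maps $\Sigma$ into the domain of its generator. For $\phi,\psi$ in that domain, differentiating $\mathfrak h(e^{isA}\phi,e^{isA}\psi)$ at $s=0$ gives
$$\mathfrak h(iA\phi,\psi)+\mathfrak h(\phi,iA\psi)=\langle\nabla_y\phi,\nabla_y\psi\rangle+\langle|y|^\beta\phi,b|y|^\beta\psi\rangle.$$

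Let $u=u(t)$ be a solution with data in $\Sigma$. It stays in $\Sigma$ by (4). With $\phi=R_{-\lambda}u$ and $\psi=R_\lambda u$, the left side above equals $-\frac d{dt}\langle u,R_\lambda u\rangle$. We also have
$$\nabla_yR_\lambda=R_{\lambda-1}\nabla_y,\qquad |y|^\beta R_\lambda=R_{\lambda+\beta}|y|^\beta. \tag{7}$$
Integrating in $\lambda$, we obtain, in time-integrated form,
$$\frac d{dt}\langle u,f(A/L)u\rangle=\langle\nabla_yu,B(-1,1)\nabla_yu\rangle+\langle|y|^\beta u,B(\beta,b)|y|^\beta u\rangle, \tag{8}$$
where $B$ is the norm-convergent integral
$$B(k,b)=-\int_{|\lambda|\ge L}\kappa(|\lambda|/L)\,R_{\lambda-k}\,b\,R_{\lambda+k}\,d\lambda .$$

**Step 2: positivity.** Put $\Theta=\langle A/L\rangle^{-\sigma}$. We claim that for $0<|k|\le1$,
$$B(k,b)=L^{-1}\,\Theta\,\big(b+O(L^{-\eta})\big)\,\Theta, \tag{9}$$
with the error measured in operator norm.

For $b=1$, the resolvent identity and (6) give
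$$B(k,1)=\frac{f((A+ik)/L)-f((A-ik)/L)}{2ik}=L^{-1}\Theta^2\big(1+O(L^{-1})\big).$$

For general $b$, write $R_\lambda=\Theta\,G_\lambda(A/L)$ with $G_\lambda(a)=\langle a\rangle^\sigma/(La+i\lambda)$. For $|\lambda|\ge L/2$ and $j\le2$,
$$|G_\lambda^{(j)}(a)|\le \frac{C\langle a\rangle^{\sigma-j}}{L(\langle a\rangle+|\lambda|/L)}.$$
Hence $\|G_\lambda\|_\infty\le CL^{-1}|\lambda/L|^{\sigma-1}$. Moreover, Lemma 7 applies to $G_\lambda$ with $M=CL^{-1}|\lambda/L|^{\sigma-1-\eta/2}$.

In the integral defining $B(k,b)$, move $b$ to the right of $G_{\lambda+k}(A/L)$. The main term is $\Theta\,(B(k,1)\Theta^{-2})\,b\,\Theta$. The remainder is $\Theta\mathcal E\Theta$, where
$$\|\mathcal E\|\le CL^{-2-\eta}\int_{|\lambda|\ge L}|\lambda/L|^{2\sigma-2-\eta/2}d\lambda\le CL^{-1-\eta},$$
because $2\sigma-2-\eta/2=-1-\eta/4$. This proves (9).

Since $b\ge c$, there is an $L_0$ such that for $L\ge L_0$ the right side of (8) is at least
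$$c'L^{-1}\big(\|\Theta\nabla_yu\|^2+\|\Theta|y|^\beta u\|^2\big).$$
Put $q_L=iLR_L$ and $F=f(+\infty)-f$. By (7), and since $\sigma\le1$, the bracket dominates a constant times $Q(q_Lu)$. Integrating (8) in time gives
$$\int_0^\infty Q(q_Lu(t))\,dt\le CL\,\langle u,F(A/L)u\rangle\qquad(L\ge L_0). \tag{10}$$

**Step 3: summing over scales.** Let $L'$ range over the numbers $2^{-j}L\ge L_0$, $j\geq0$. Then
$$|q_L(a)|^2=\langle a/L\rangle^{-2}\le C\sum_{L'}L'^{-\gamma}\langle a\rangle^\gamma\langle a/L'\rangle^{-2},$$
as one sees by keeping only the term with $L'$ closest to $|a|$. Also $F(a/L')\le2F(a/L)$. Lemma 6 and (10) therefore give
$$\int_0^\infty\|q_Lu(t)\|^2dt\le CL^{1-\gamma}\langle u,F(A/L)u\rangle. \tag{11}$$

Since $1=q_L+(iL)^{-1}Aq_L$,
$$\|1_{|y|\le R}u\|\le C\|q_Lu\|+RL^{-1}\|\nabla_yq_Lu\|.$$
For $R\ge1$ take $L=L_0R^{1+\beta}$. Then both $L^{1-\gamma}$ and $R^2/L$ are of order $R^{1-\beta}$.

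**Step 4: conclusion.** Combine the last inequality with (10) and (11), extend to all $u\in L^2$ by density, and restore $\varepsilon$ by (5). For $r\ge\ell$ we obtain
$$\int_0^\infty\|1_{|y|\le r}u(t)\|^2dt\le Cr^{1-\beta}\Big\langle u,F\Big(\frac{\varepsilon A}{L_0r^{1+\beta}}\Big)u\Big\rangle. \tag{12}$$
The constants depend only on $d$, $\theta$ and the constants in (1). Since $F$ is bounded, applying (12) to $u(-T)$ and letting $T\to\infty$ proves the inequality in (a).

For sharpness, (5) reduces us to $r=1$ and $\varepsilon\le1$. Fix $u\in C_c^\infty(\{|x|<1/2\})$. By (4), $\|pu(t)\|\le C$ for $|t|\le1$. So half of the mass stays in the unit ball for a time independent of $\varepsilon$.

For (b), let $U=V-V(0,y')=-|y|^\alpha\int_0^1b(sy,y')s^{\alpha-1}ds$ near the point. Take a cutoff $\chi=\chi_1(|y|)\chi_2(y')$ equal to $1$ near the point, with $\chi_1$ nonincreasing. Set
$$V^\sharp=\chi_2V(0,y')+\chi U-(1-\chi)M|y|^\alpha .$$
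Its coefficient in (1) is $\chi b+(1-\chi)M\alpha-(y\cdot\nabla_y\chi)(M+U/|y|^\alpha)$. So $V^\sharp$ is repulsive for large $M$, and it equals $V$ near the point.

Let $\tilde\chi$ be a cutoff supported where $V=V^\sharp$. Then $\tilde\chi u(t)$ solves the $V^\sharp$ equation with source $\frac i\varepsilon[p^2/2,\tilde\chi]u(t)$. By conservation of energy, this source has norm at most $C(\|u\|+\|pu\|)$. Duhamel's formula, Minkowski's inequality and (a) give (b). ∎

## 3. Wigner measures follow paths that do not wait

From now on $d=n$. We use the following standard facts about a family $u^\varepsilon\rightsquigarrow\mu$ (see [15, 18]).

- **(W1)** For $a\in C_c^\infty$, $\mathrm{Op}(a)u^\varepsilon\rightsquigarrow|a|^2\mu$ and $u^\varepsilon-\mathrm{Op}(a)u^\varepsilon\rightsquigarrow|1-a|^2\mu$. All moments of $\mathrm{Op}(a)u^\varepsilon$ in $x$ and $p$ are bounded.
- **(W2)** If $v^\varepsilon\rightsquigarrow\mu'$ and $\mu'\perp\mu$, then $u^\varepsilon+v^\varepsilon\rightsquigarrow\mu+\mu'$.
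- **(W3)** For bounded continuous $g$, $\langle u^\varepsilon,g(x)u^\varepsilon\rangle\to\int g(x)d\mu$ and $\langle u^\varepsilon,g(\varepsilon A)u^\varepsilon\rangle\to\int g(x\cdot\xi)d\mu$.

The last limit follows from $(\varepsilon A-\lambda)^{-1}\mathrm{Op}(a)=\mathrm{Op}(a/(x\cdot\xi-\lambda))+O(\varepsilon)$ for nonreal $\lambda$. The families $u_s^\varepsilon$ of Theorem 2 exist by (W1), with $a\to1_{K_s}$, and a diagonal argument.

A **path** is an absolutely continuous curve $z(t)=(x(t),\xi(t))$, $t\ge0$, such that for almost every $t$,
$$x\ne0,\qquad\dot x=\xi,\qquad\dot\xi=-\nabla V(x).$$

Let $V$ be central, so that $-V\asymp|x|^\alpha$. Along a path, the energy $E$ and the angular momentum $x\wedge\xi$ are constant, and
$$\tfrac d{dt}\,x\cdot\xi=|\xi|^2+b|x|^\alpha>0\quad\text{a.e.} \tag{13}$$
Thus $|x|^2$ is strictly convex, and $x$ vanishes at most once. On each interval where $|x|$ is monotone, the conservation laws determine the motion by quadrature. A path that reaches $x=0$ with $E>0$ continues along the same line. It follows that:

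- the path from $z\notin\Lambda$ is unique;
- a path from $z\in\Lambda$ reaches $0$ at time $\tau$ and then follows some $Z(\cdot-\tau,\omega)$.

If $E\ne0$ or $x\wedge\xi\ne0$, the right side of (13) has a positive lower bound. The same holds for large $t$ on $Z(\cdot,\omega)$. So on every path $x\cdot\xi\to+\infty$ and $|x|\ge ct$ for large $t$. Since $|\frac d{dt}\hat x|=|x\wedge\xi|/|x|^2$, the limit $\omega_\infty=\lim\hat x(t)$ exists.

**Lemma 8.** *Let $V_\varepsilon$ be central potentials with uniform constants, converging in $C^1_{\rm loc}(\mathbb R^n\setminus0)$ to a central $V$. Let $u^\varepsilon\rightsquigarrow\mu_0$ evolve under $V_\varepsilon$. Along a subsequence, there is a finite measure $P$ on the paths of $V$ such that*
$$u^\varepsilon(t)\rightsquigarrow\mu_t=\int\delta_{z(t)}\,dP(z)\qquad\text{for all }t\ge0.$$
*The same holds for the fixed potential of Corollary 5, if $\|pu^\varepsilon\|$ is bounded.*

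*Proof.* We follow [15]. For $a\in C_c^\infty$ put $\check a(x,v)=(2\pi)^{-n}\int e^{iv\cdot\xi}a\,d\xi$ and $x_\pm=x\pm\varepsilon v/2$. Then
$$\frac d{dt}\langle u,\mathrm{Op}(a)u\rangle=\langle u,\mathrm{Op}(\xi\cdot\nabla_xa)u\rangle+i\iint\frac{V_\varepsilon(x_+)-V_\varepsilon(x_-)}\varepsilon\,\check a(x,v)\,\overline{u(x_+)}\,u(x_-)\,dx\,dv.$$
The right side is bounded. By Arzelà–Ascoli, a subsequence has limits $\mu_t$ for all $t$, continuous in $t$. No mass is lost, by (W1) and (4).

Split the double integral with a cutoff supported in $|x|\le r$ and equal to $1$ near $0$. The outer part converges to the corresponding part of $-\int\nabla V\cdot\nabla_\xi a\,d\mu_t$. The inner part is at most $C\|1_{|x|\le2r}u(t)\|^2+o(1)$. By Theorem 1, its time integral is at most $Cr^{1-\beta}+o(1)$.

Let $r\to0$. We find that $\mu_t(\{x=0\})=0$ for almost every $t$, and that $\mu_t$ solves the Liouville equation.

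The superposition principle [1, §3] says that a nonnegative finite measure solution of a continuity equation, with a Borel vector field of at most linear growth, consists of the time marginals of a measure on integral curves. By Fubini's theorem, almost all of these curves spend zero time in $\{x=0\}$, so they are paths. ∎

## 4. Proof of Theorem 2

The main point is that the limits $\varepsilon\to0$ and $t\to\infty$ commute.

Fix a real $\varphi\in C^\infty(S^{n-1})$. Put $J=\chi(|x|)\varphi(\hat x)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Let $M_{jk}=x_jp_k-x_kp_j$ and
$$\|u\|_*=\|u\|+\|H_\varepsilon u\|+\sum\|M_{jk}u\|.$$

**Lemma 9.** *The measure $\nu_\varepsilon[u]$ exists. There is a bounded continuous function $G\ge0$ with $G(+\infty)=0$ such that*
$$\Big|\int\varphi\,d\nu_\varepsilon[u]-\langle u(T),Ju(T)\rangle\Big|\le C_\varphi\|u\|_*\,\langle u(T),G(\varepsilon A)u(T)\rangle^{1/2}. \tag{14}$$
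*This is uniform in $T$, in $\varepsilon$, and in central potentials with given constants.*

*Proof.* Multiply (12), with $r=2^j$, by $4^{-j}$ and sum over $j\ge0$. This gives
$$\int_0^\infty\|\langle x\rangle^{-1}v(t)\|^2dt\le C\langle v,G(\varepsilon A)v\rangle,\qquad G(a)=\sum_{j\ge0}2^{-j(1+\beta)}F\big(2^{-j(1+\beta)}a/L_0\big). \tag{15}$$

We have $\frac d{dt}\langle u,Ju\rangle=\operatorname{Re}\langle u,\nabla J\cdot pu\rangle$. For $|x|\ge2$, $\nabla J$ is orthogonal to $x$, so
$$|\nabla J\cdot pu|\le C|x|^{-2}\sum|M_{jk}u|.$$
For $|x|\le2$, integration by parts gives
$$\|1_{|x|\le2}\,pu\|\le C\big(\|1_{|x|\le3}u\|+\|1_{|x|\le3}H_\varepsilon u\|\big).$$
Hence
$$\Big|\frac d{dt}\langle u,Ju\rangle\Big|\le C\|\langle x\rangle^{-1}u\|\Big(\|\langle x\rangle^{-1}u\|+\|\langle x\rangle^{-1}H_\varepsilon u\|+\sum\|\langle x\rangle^{-1}M_{jk}u\|\Big).$$
The operators $H_\varepsilon$ and $M_{jk}$ commute with the evolution. By Cauchy–Schwarz and (15), the integral of this derivative over $[T,\infty)$ is bounded by the right side of (14).

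Finally, $\|1_{|x|\le2}u(t)\|\to0$, since this function is square integrable and uniformly continuous. So $\langle u(t),\varphi(\hat x)u(t)\rangle$ converges when $\|u\|_*<\infty$. Density gives convergence for all $u$ and all continuous $\varphi$. ∎

**Proposition 10.** *For central potentials, along the subsequence of Lemma 8, $\nu_\varepsilon[u^\varepsilon]\rightharpoonup(\omega_\infty)_*P$.*

*Proof.* We may assume that $\int\varphi\,d\nu_\varepsilon[u^\varepsilon]$ has a limit $I$. Given $\rho>0$, use (W1) to choose $v^\varepsilon=\mathrm{Op}(a)u^\varepsilon$ with $\limsup\|u^\varepsilon-v^\varepsilon\|\le\rho$. Then $\|v^\varepsilon\|_*\le C_a$.

Along a further subsequence, $v^\varepsilon$ has a path measure $P'$. Apply (14) to $v^\varepsilon$ and use (W3):
$$\Big|I-\int J(x(T))\,dP\Big|\le C\rho+C_a\Big(\int G(x(T)\cdot\xi(T))\,dP'\Big)^{1/2}.$$
On every path, $x\cdot\xi\to+\infty$ and $J(x(T))\to\varphi(\omega_\infty)$. Let $T\to\infty$, and then $\rho\to0$. ∎

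*Proof of Theorem 2.* Part (a) is contained in Lemma 9.

For (b), take any subsequence with a path measure $P$. Let $m$ be the joint law of the arrival time and of $\omega_\infty$, on the paths that start in $\Lambda$. The description of paths in Section 3 gives the first formula in (2).

To identify $m$, fix $t>s$ and let
$$\Gamma=\{Z(t-s',\omega):0\le s'\le s,\ \omega\in S^{n-1}\}.$$
A path lies in $\Gamma$ at time $t$ if and only if it starts in $K_s$. On such a path, $\hat x(t)=\omega_\infty$. So $m([0,s]\times\cdot)$ is the law of $\hat x$ under $1_\Gamma\mu_t$.

Along a further subsequence, apply Lemma 8 to $u_s^\varepsilon$ and to $u^\varepsilon-u_s^\varepsilon$. Call their measures $\mu'_t$ and $\mu''_t$. Then $\mu_t'$ is carried by $\Gamma$, while $\mu''_t(\Gamma)=0$. By (W2), $\mu'_t=1_\Gamma\mu_t$. Proposition 10, applied to $u_s^\varepsilon$, now gives
$$\nu_\varepsilon[u_s^\varepsilon]\rightharpoonup m([0,s]\times\cdot).$$
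This limit does not depend on the further subsequence.

Thus, along any subsequence, the family $(\mu_t)$ and the limits of $\nu_\varepsilon[u_s^\varepsilon]$ determine each other. By compactness, this proves (b).

If $\mu_0=\delta_0$, we may take $u_s^\varepsilon=u^\varepsilon$. Every subsequence then has a further subsequence along which (3) holds. This proves (c). ∎

## 5. Proof of Theorem 3

We have $\nabla V_r(x)=-b(rx)|x|^\theta\hat x$. So $V_r\to V_0$ locally uniformly and in $C^1_{\rm loc}(\mathbb R^n\setminus0)$. By (5), $\nu_\varepsilon[u]$ computed for $V$ equals $\nu_h[D_ru]$ computed for $V_r$.

(a) Apply Proposition 10 with Planck constant $h\to0$ and potentials $V_r$. Since $\tilde\mu(\Lambda_0)=0$, almost every path is determined by its initial point. Hence $(\omega_\infty)_*P=(\omega_0)_*\tilde\mu$.

(b) Now $r=\ell$ and $h=1$. The bound
$$\|\nu[u]-\nu[v]\|_{TV}\le\|u-v\|(\|u\|+\|v\|)$$
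lets us assume that $D_\ell u^\varepsilon=\psi\in C_c^\infty$.

The operators $-\Delta/2+V_\ell$ converge on the common core $C_c^\infty$, so their unitary groups converge strongly. Let $\psi(T)$ denote the evolution for $V_0$. By (14),
$$\limsup_{\varepsilon\to0}\Big|\int\varphi\,d\nu_\varepsilon[u^\varepsilon]-\langle\psi(T),J\psi(T)\rangle\Big|\le C\langle\psi(T),G(A)\psi(T)\rangle^{1/2}.$$
It suffices to show that the right side tends to $0$ as $T\to\infty$.

Define $\varepsilon$ by $\ell^{1-\beta}=1/T$, and evolve $v^\varepsilon=D_\ell^{-1}\psi$ under $V_0$. Then $\psi(T)=D_\ell v^\varepsilon(1)$, and $D_\ell$ commutes with $A$. By Theorem 2(c), the Wigner measures of $v^\varepsilon(1)$ are carried by $\{Z(1,\omega)\}$, where $x\cdot\xi$ is a constant $c>0$. By (W3), the spectral mass of $\psi(T)$ in $\{A\le c/(2\varepsilon)\}$ tends to $0$. Since $G(+\infty)=0$, the claim follows. ∎

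## 6. Proof of Theorem 4

Part (a) is a form of stationary scattering theory (compare [14]). We give a short proof based on Theorem 1.

**(a)** Take $\varepsilon=1$, and note that $\tau'=1/S'$. The Liouville–Green theorem [16, Ch. 6] gives two conjugate solutions of the radial equation, depending continuously on $E$, of the form
$$(2r^\alpha+2E)^{-1/4}\exp\Big(\pm i\int^r\sqrt{2s^\alpha+2E}\,ds\Big)\big(1+O(r^{-1-\beta})\big).$$
Now $\sqrt{2r^\alpha+2E}=S'+E\tau'+O(r^{-3\beta})$. After adjusting constant phases, these solutions are
$$v_\pm=\sqrt{\tau'}\,e^{\pm i(S+E\tau)}+O(r^{1-7\beta/2}),$$
locally uniformly in $E$. The error is square integrable at infinity, because $\beta\ge1/2$.

The regular solution is real up to a constant factor. Hence $e_l=v_-+s_lv_+$, with $s_l$ continuous and $|s_l|=1$. In particular $s_l\overline{e_l}=e_l$.

For compactly supported $g\in L^2(\mathbb R)$, put $\widehat g(s)=(2\pi)^{-1/2}\int e^{-isE}g\,dE$ and
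$$v_t=(2\pi)^{-1/2}\int e^{-itE}g(E)\,e_l(\cdot,E)\,dE. \tag{16}$$
By the Riemann–Lebesgue lemma for $L^2$-valued functions,
$$v_t=\sqrt{\tau'}\,\Big(e^{-iS}\,\widehat g(t+\tau)+e^{iS}\,\widehat{s_lg}(t-\tau)\Big)+o_{L^2}(1)\qquad(|t|\to\infty). \tag{17}$$

The same decomposition shows that $v_t$ and $\partial_tv_t$ belong to $L^2$. By essential self-adjointness, $r^{(1-n)/2}v_tY_{lj}$ is an orbit of $e^{-itH_1}$. As $t\to-\infty$, only the first term of (17) survives. Using $\tau$ as the variable, we get $\|v_0\|=\|g\|$.

The isometry $g\mapsto v_0$ has dense range. Indeed, let $\psi$ lie in the sector of $Y_{lj}$ and have bounded spectral support. By Theorem 1, $\psi(t)\in L^2(\mathbb R_t;L^2_{\rm loc})$. Its Fourier transform in time has compact support and solves $(H_1-E)\tilde\psi(E)=0$ for almost every $E$. So the radial part of $\tilde\psi(E)$ is $g(E)e_l(\cdot,E)$ for some compactly supported $g\in L^2$. Fourier inversion gives (16).

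The map $g\mapsto v_0$ therefore extends to a unitary operator. Its inverse is its adjoint, so
$$g_{lj}=(2\pi)^{-1/2}\int\overline{e_l}\,\psi_{lj}\,dr .$$
Put $\mathcal F_{\rm in}\psi=\sum g_{lj}Y_{lj}$. Then $\mathcal F\psi=\sum s_lg_{lj}Y_{lj}$.

By (17) and Plancherel's theorem, the law of $\hat x$ tends to $(\int|\mathcal F\psi|^2dE)\,d\omega$ as $t\to+\infty$. It tends to $(\int|\mathcal F_{\rm in}\psi|^2dE)\,d\omega$ as $t\to-\infty$. This holds first for finite sums of states (16), and then for all $\psi$ by density.

**(b)** The Wigner measure of $\overline{u^\varepsilon}$ is carried by the outgoing ray in $\{x>0\}$. Proposition 10 shows that $\nu_\varepsilon[\overline{u^\varepsilon}](\{-1\})\to0$. Complex conjugation reverses time. So, with $\psi=D_\ell u^\varepsilon$, we have $\|\mathcal F_{\rm in}\psi(\cdot,-1)\|\to0$. Hence
$$\mathcal F\psi(\cdot,-1)=\tfrac12(s_0-s_1)\,\mathcal F_{\rm in}\psi(\cdot,+1)+o_{L^2}(1).$$
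The variable $E$ represents $H_\varepsilon/\ell^\alpha$, and the formula for the transmitted mass follows.

At $E=0$ the regular solution is a multiple of $\sqrt r\,J_{k_l/(1+\beta)}(S(r))$, where $J_\mu$ is the Bessel function. (Compare Frank's computation [11] for decaying power laws.) From $J_\mu(S)\sim\sqrt{2/\pi S}\,\cos(S-\pi\mu/2-\pi/4)$ we get
$$s_l(0)=-i\,e^{-2\pi ik_l/(3+\theta)}.$$
Since $k_1-k_0=1$, this gives $\mathcal T(0)=\sin^2\frac\pi{3+\theta}$. ∎

## 7. Proof of Corollary 5

**(a)** By (W1), we may change $u^\varepsilon$ by $o(1)$ in $L^2$ so that $\|pu^\varepsilon\|$ and $\|xu^\varepsilon\|$ are bounded. Let $u(t)$ and $v(t)$ be its evolutions under $V$ and $V_0$.

Take $\chi\in C_c^\infty$ supported where $V=V_0$ and equal to $1$ near $0$. By Theorem 2(c), there is $t_0>0$ such that $(1-\chi)v(t)$ and $(\nabla\chi)v(t)$ tend to $0$ for $0\le t\le t_0$. Moreover,
$$\Big|\frac d{dt}\langle u,\chi v\rangle\Big|\le\|pu\|\,\|(\nabla\chi)v\|+C\varepsilon .$$
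So $\langle u(t),v(t)\rangle\to1$, and hence $\|u(t)-v(t)\|\to0$, for $t\le t_0$. This proves (a) up to time $t_0$. Lemma 8 extends it to all $t<t_*$, because trajectories are unique away from $x=0$.

If $n=1$ and $\zeta\ge0$, then $\sqrt{-2V}$ is locally Lipschitz away from $0$. So a zero-energy trajectory never turns, and $t_*=\infty$.

**(b)** Since $1+\beta<2$, we have $r\ge\sqrt\varepsilon\gg\ell$ and $\sqrt\varepsilon/r^\beta\to0$. So $D_ru^\varepsilon\rightsquigarrow\tilde\mu$, where $\tilde\mu$ is the law of $(a_1X+a_3N,a_2\Xi)$ and $\max a_j=1$.

Either $\tilde\mu$ is absolutely continuous, or it has no atoms and is carried by $\{x=0\}$ or by $\{\xi=0\}$. These two planes meet $\Lambda_0$ only at $0$. In every case $\tilde\mu(\Lambda_0)=0$, and Theorem 3(a) applies.

Now let $n=1$. The stated condition on the widths means that $(a_1,a_2,a_3)=(1,0,0)$, and $\omega_0(X,0)=\operatorname{sgn}X$. If the condition fails, then $a_2>0$ or $a_3>0$ along a subsequence. In that case a profile supported in $\{1<x<2,\ \xi<-M\}$, with $M$ large, sends positive mass to the left.

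**(c)** If $\varrho\gg\ell$, take $r=\varrho$; then $\tilde\mu=|\phi|^2dx\otimes\delta_0$. If $\varrho\ll\ell$, take $r=(\varepsilon/\varrho)^{1/\beta}$, so that $\ell\ll r\ll1$ and $\varrho/r=h$; then $\tilde\mu=\delta_0\otimes|\widehat\phi|^2d\xi$. In both cases apply Theorem 3(a). The case $\varrho=\ell$ is part (a).

**(d)** Fix a real $a\in C_c^\infty(1,2)$ with $\|a\|=1$. Consider $v^h=ae^{-iS/h}$, with Planck constant $h$ and potential $V_0$. We compare its quantum and classical transmitted masses as $h\to0$.

*Quantum mass.* The Wigner measure of $v^h$ is carried by $\Lambda_0\cap\{x>0\}$. Also $\|H_hv^h\|=O(h)$, while the energy scale $\ell^\alpha$ equals $h^\gamma\gg h$. Theorem 4(b) gives
$$\nu_h[v^h](\{-1\})\to\sin^2\frac\pi{3+\theta}>\frac12. \tag{18}$$

*Classical mass.* Put
$$\phi_x(y)=yS'(x)-S(x+y/2)+S(x-y/2),\qquad 1\le x\le2,\quad 0\le y\le1 .$$
Fourier inversion and the identity $\int_0^\infty\frac{\sin sy}y\,dy=\frac\pi2\operatorname{sgn}s$ give
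$$\int_{\xi<-S'(x)}W_h[v^h]\,d\xi=\frac{a(x)^2}2-\frac1\pi\int_0^1a(x+\tfrac y2)\,a(x-\tfrac y2)\,\sin\frac{\phi_x(y)}h\,\frac{dy}y.$$
Since $S'''<0$, the functions $\phi_x/y^3$ and $\phi_x'/y^2$ are smooth and positive. Their ratio equals $1/3$ at $y=0$. With $\mathrm{Si}$ the sine integral,
$$\sin(\phi_x/h)\,\frac{dy}y=\frac{\phi_x}{y\phi_x'}\,d\,\mathrm{Si}(\phi_x/h).$$
Integrate by parts. Since $\mathrm{Si}$ is bounded and tends to $\pi/2$, the $y$-integral is bounded and tends to $\frac\pi6a(x)^2$. Therefore
$$\iint_{\{\omega_0=-1\}}W_h[v^h]\,dx\,d\xi\to\frac12-\frac16=\frac13. \tag{19}$$

*The counterexample.* Fix $h$ so small that the left sides of (18) and (19) differ. Put $\psi=D_{h^{1/(1+\beta)}}v^h$. By scaling,
$$\nu^0[\psi](\{-1\})\ne\iint_{\{\omega_0=-1\}}W_1[\psi]. \tag{20}$$
Let $u^\varepsilon=D_\ell^{-1}\psi$. By (a), the limit of $W_\varepsilon[u^\varepsilon(t)]$ gives the point $Z(t,-1)$ the weight on the left of (20).

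For $(x,\xi)\notin\Lambda_0$, conservation of energy gives $\frac d{dt}\tau(x(t))\to1$ along the model trajectory. By scaling, and by smoothness of the flow away from $x=0$,
$$\Phi_t(\ell x,\ell^\beta\xi)\to Z(t,\omega_0(x,\xi)).$$
Since $W_1[\psi]\in L^1$, dominated convergence shows that $(\Phi_t)_*W_\varepsilon[u^\varepsilon]$ converges. Its limit gives $Z(t,-1)$ the weight on the right of (20). So the two limits differ. ∎

## References

1. L. Ambrosio, G. Crippa, *Continuity equations and ODE flows with non-smooth velocity*, Proc. Roy. Soc. Edinburgh A 144 (2014).
2. L. Ambrosio, A. Figalli, G. Friesecke, J. Giannoulis, T. Paul, *Semiclassical limit of quantum dynamics with rough potentials and well-posedness of transport equations with measure initial data*, Comm. Pure Appl. Math. 64 (2011).
3. A. Athanassoulis, T. Katsaounis, I. Kyza, *Regularized semiclassical limits: linear flows with infinite Lyapunov exponents*, Commun. Math. Sci. 14 (2016); arXiv:1403.7935.
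4. A. Athanassoulis, T. Paul, *Strong and weak semiclassical limit for some rough Hamiltonians*, Math. Models Methods Appl. Sci. 22 (2012); arXiv:1011.1651.
5. A. Athanassoulis, T. Paul, *On the selection of the classical limit for potentials with BV derivatives*, arXiv:1201.5622.
6. J.-F. Bony, R. Carles, D. Häfner, L. Michel, *Scattering theory for the Schrödinger equation with repulsive potential*, J. Math. Pures Appl. 84 (2005).
7. V. Chabu, *Semiclassical analysis of the Schrödinger equation with conical singularities*, arXiv:1608.03716.
8. G. Eyink, T. Drivas, *Quantum spontaneous stochasticity*, arXiv:1509.04941.
9. C. Fermanian-Kammerer, P. Gérard, C. Lasser, *Wigner measure propagation and conical singularity for general initial data*, arXiv:1203.5047.
10. A. Figalli, M. Ligabò, T. Paul, *Semiclassical limit for mixed states with singular and rough potentials*, arXiv:1012.2483.
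11. R. L. Frank, *A note on low energy scattering for homogeneous long range potentials*, arXiv:0812.2916.
12. J. Galkowski, J. Wunsch, *Propagation for Schrödinger operators with potentials singular along a hypersurface*, arXiv:2302.08154.
13. C. Gérard, *A proof of the abstract limiting absorption principle by energy estimates*, J. Funct. Anal. 254 (2008).
14. K. Itakura, *Limiting absorption principle and radiation condition for repulsive Hamiltonians*, arXiv:1711.06156; *Stationary scattering theory for repulsive Hamiltonians*, arXiv:2008.08214.
15. P.-L. Lions, T. Paul, *Sur les mesures de Wigner*, Rev. Mat. Iberoamericana 9 (1993).
16. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
17. M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.
18. P. Gérard, P. Markowich, N. Mauser, F. Poupaud, *Homogenization limits and Wigner transforms*, Comm. Pure Appl. Math. 50 (1997).
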